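\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gF}{\mathfrak F}
\newcommand{\gB}{\mathfrak B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\E}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Analyticity of the binding threshold]
{Analyticity of the binding threshold for the Pauli--Fierz operator}
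\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a particle in a short-range potential, coupled to the
quantized radiation field without infrared cutoff. For spin zero we prove
that its binding threshold is an analytic function of the fine structure
constant $\alpha$ on the whole half-line $\alpha\ge0$. For spin zero or one
half, the shift of the threshold is given at small $\alpha$ by a convergent
power series.
\end{abstract}

\maketitle

\section{Introduction}

The radiation field helps a short-range potential to bind a charged
particle. Hiroshima and Spohn \cite{HS} found this effect in the dipole
approximation at large coupling; see also \cite{HSS}. For the full
Pauli--Fierz operator and a small fine structure constant $\alpha$, it was
established in \cite{HVV} without spin and in \cite{CVV,CH} with spin.
K\"onenberg and Matte \cite{KM} later proved enhanced binding for all
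$\alpha>0$.

The size of the effect is the difference between the critical coupling
constant $\lambda_0$ of the Schr\"odinger operator and its Pauli--Fierz
counterpart $\lambda_1(\alpha)$. Benguria and Vugalter \cite{BV} showed
that this difference vanishes as $\alpha\to0$. Catto, Exner and Hainzl
\cite{CEH} showed that without spin it is at least of order $\alpha$.
Barbaroux, Linde and Vugalter \cite{BLV} obtained, with or without spin,
\begin{equation}\label{blv}
 \lambda_1(\alpha)\le\lambda_0\big(1-\eta^2\alpha+\mathcal O(\alpha^{5/4})\big)
\end{equation}
with an explicit $\eta$. This estimate is one-sided, and it says nothing
at a given value of $\alpha$.

Here we replace \eqref{blv} by an equality: near zero, $\lambda_1$ is the
sum of a convergent power series in $\alpha$. Thus neither fractional
powers nor infrared logarithms occur at any order. Without spin we need no
smallness assumption, and we prove that $\lambda_1$ is analytic on all of
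$[0,\infty)$. For every ultraviolet cutoff, the perturbation series then
determines the threshold at every $\alpha$, including the physical value,
by analytic continuation. With spin we treat only a neighbourhood of zero,
whose size we do not estimate.

Analyticity of \emph{ground state energies} in such models was proved at
small coupling by Griesemer and Hasler \cite{GH} and by Hasler and Herbst
\cite{HH}, and at all real charges for the harmonic dipole model in
\cite{IIMS}. These results start from an isolated eigenvalue of the
Schr\"odinger operator. At the threshold there is only a zero-energy
resonance, and neither the particle nor the field has a spectral gap.

We add the soft photons one dyadic shell at a time, following Pizzo
\cite{P} and Bach, Fr\"ohlich and Pizzo \cite{BFP}. After each shell, a
similarity transformation makes the operator at complex charge a small
form perturbation of one fixed operator at real charge. We do this first
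for the self-energy operator, and then for a Birman--Schwinger operator,
the usual tool for thresholds \cite{KS}. The spectral gaps needed to start
at an arbitrary real charge come from Hiroshima's positivity theorems
\cite{H00,H07} and a compactness argument of the kind used in
\cite{GLL,M}. Hasler and Siebert \cite{HSi} already used the minimality of
the energy at total momentum zero to improve infrared bounds, and we use
the same mechanism.

\section{Definitions and main result}

We use the units of \cite{BLV}. Let $g=0$ for spin zero and $g=1$ for spin
one half. Let $\gF$ be the tensor product of $\C^{1+g}$ with the symmetric
Fock space over $L^2(\R^3)\otimes\C^2$, and let $\gH=L^2(\R^3;\gF)$. We
suppress the polarization index; integrals involving $a(k)$ or $\kappa(k)$
include the sum over it. With real transverse polarization vectors
$\varepsilon(k)$, set
\[
 \kappa(k)=\frac{\zeta(|k|)}{2\pi|k|^{1/2}}\,\varepsilon(k),\qquad
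 A(x)=\int\kappa(k)\big(\E^{ikx}a(k)+\E^{-ikx}a^*(k)\big)\dd k ,
\]
and $B=\operatorname{curl}A$. The ultraviolet cutoff $\zeta$ is real,
measurable and bounded, and vanishes beyond some $\Lambda\ge1$. The energy,
momentum and number of the photons are $H_f$, $P_f$ and $N_f$. With
$p=-i\nabla_x$ and $\alpha=e^2$, the self-energy operator and the
Pauli--Fierz operator are
\[
 T=(p+eA(x))^2+ge\,\sigma\cdot B(x)+H_f,\qquad H=T+\lambda W(x).
\]
We omit the normal ordering constant, which does not affect the threshold.
We assume that $W$ is real, that its negative part $W_-$ is not zero, and
that for some $\delta>0$
\begin{equation}\label{hyp}
 W\in L^2_{\rm loc}(\R^3),\qquad |W(x)|\le C|x|^{-2-\delta}\quad
 \text{for large }|x|.
\end{equation}
The binding threshold is
\[
 \lambda_1(\alpha)=\sup\{\lambda\ge0:\ H\ge\Sigma\},\qquad
 \Sigma=\inf\spec T .
\]
In the setting of \cite{BLV}, where $W\in L^4_{\rm loc}$ and
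$\zeta\in C^1$, the operator $H$ has a ground state for $\lambda>\lambda_1$
by \cite{GLL}.

The number $\lambda_0=\lambda_1(0)$ is the threshold of $-\Delta+\lambda W$.
Since $W$ defines a compact form on $\dot H^1(\R^3)$, the maximum
$1/\lambda_0$ of $-\la u,Wu\ra$ under the constraint $\|\nabla u\|=1$ is
attained. The maximizer is a positive function $\phi$, unique up to a
phase, and $(-\Delta+\lambda_0W)\phi=0$. We put
\[
 R_k=\big((p-k)^2+\lambda_0W+|k|\big)^{-1},\qquad 0\le R_k\le|k|^{-1}.
\]

\begin{theorem}\label{main}
Assume \eqref{hyp}.

\noindent i) For $g=0$, the function $\lambda_1$ is positive on
$[0,\infty)$ and extends holomorphically to a complex neighbourhood of
$[0,\infty)$.

\noindent ii) For $g=0$ and for $g=1$, there is $\alpha_0>0$ such that
\[
 \lambda_1(\alpha)=\lambda_0\Big(1-\sum_{j=1}^\infty c_j\alpha^j\Big),
 \qquad 0\le\alpha<\alpha_0,
\]
with a convergent series. Its first coefficient is
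\begin{equation}\label{c1}
 c_1=4\int\Big(\la\kappa(k)\cdot\nabla\phi,R_k\,\kappa(k)\cdot\nabla\phi\ra
 +\frac{g\,|\kappa(k)|^2}{(1+|k|)^2}
 \la k\cdot\nabla\phi,R_k\,k\cdot\nabla\phi\ra\Big)\dd k .
\end{equation}
\end{theorem}

The proof also shows that every $c_j$ is a limit of coefficients given by
ordinary Rayleigh--Schr\"odinger theory.

To compare with \eqref{blv}, recall that in \cite{BLV}
\[
 \eta^2=\frac1{6\pi^2}\int_{\R^3}\frac{\zeta(|k|)^2\dd k}{|k|(k^2+|k|+C_W)},
 \qquad C_W=\lambda_0^2(1+\lambda_0d_{W_+})d_{W^2},
\]
where $d_v$ is an explicit constant with $|v|\le d_v(-\Delta)$. (The
formula is printed there with $\zeta$, but the squared norm that defines
$\eta^2$ gives $\zeta^2$.)

\begin{corollary}\label{cor}
If also $W\in L^4_{\rm loc}$, then $c_1\ge4\eta^2$. Hence
$\lambda_1(\alpha)\le\lambda_0(1-4\eta^2\alpha+\mathcal O(\alpha^2))$.
\end{corollary}

\section{Proof of the main theorem}

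Fix $e_0\in\R$ with $ge_0=0$. We will show that $e\mapsto\lambda_1(e^2)$ is
analytic near $e_0$. At $e=e_0$ all operators act trivially on the spin, so
estimates at this point need only be proved for $g=0$. Positive constants
$c,C$ may depend on $e_0$, $\zeta$ and $W$. They do not depend on the
infrared cutoffs, or on the variables $P$ and $\omega$ below.

\subsection{Notation and two general lemmas}

Let $\rho_n=2^{-n}$. We obtain $A_n$ and $T_n$ from $A$ and $T$ by
restricting $\kappa$ to $|k|\ge\rho_n$, and we put $v_n=p+eA_n(x)$. The
index $n=\infty$ means no cutoff. The unitary map
\[
 \hat\Psi(P)=(2\pi)^{-3/2}\int\E^{-i(P-P_f)x}\Psi(x)\dd x
\]
decomposes $T_n$ and $Q:=p^2+H_f+1$ into the fibres
\[
 T_n(P)=v_n(P)^2+ge\,\sigma\cdot B_n(0)+H_f,\qquad Q(P)=(P-P_f)^2+H_f+1,
\]
where $v_n(P)=P-P_f+eA_n(0)$. The fields are bounded relative to
$(H_f+1)^{1/2}$. Hence $T_n(P)$ is a polynomial in $e$ whose coefficients
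are forms bounded by $CQ(P)$, and $cQ(P)\le T_n(P)+1\le CQ(P)$ at $e=e_0$.

Write $\gF=\gF_n\otimes\gF_n^<$, where the first factor contains the spin
and the photons with $|k|\ge\rho_n$. We identify $\gF_n$ with the subspace
in which the second factor is the vacuum, and set $\gH_n=L^2(\R^3;\gF_n)$.
For $m\le n$,
\begin{equation}\label{soft}
 T_m(P)=\int^\oplus\big(T_m(P-q)|_{\gF_n}+t\big),\qquad
 T_m=\int^\oplus\big(T_m|_{\gH_n}+t\big),
\end{equation}
where $q$ and $t\ge|q|$ are the momentum and the energy in $\gF_n^<$. We
call $\{\rho_{n+1}\le|k|<\rho_n\}$ the $n$-th shell. The number of photons
in it is $N'$, and $E_j$ is the projection onto $\{N'=j\}$.

Regard one-photon states as transverse fields $f:\R^3\to\C^3$, and call $f$
real if $f(-k)=-\overline{f(k)}$. The Fock space is then the $L^2$ space of
a Gaussian measure. For real $f$, the operator $\varphi(f)=a(f)+a^*(f)$ is
a real Gaussian variable, and $a(f)$ is the derivative in the direction
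$f$. The fields $i\kappa_j$ are real, and multiplication by $|k|$, $ik_j$
or $\E^{ikx}$ preserves real fields. Therefore $\E^{iP_fx}$ preserves
positivity, the components of $iP_f$ are real derivations, and
\begin{equation}\label{iA}
 iA(0)_j=\varphi(i\kappa_j)-2a(i\kappa_j).
\end{equation}
We use the following known result. The rotation $\E^{i\pi N_f/2}$ in its
usual statement is absorbed in our choice of real fields.

\begin{theorem}[{\cite{H00}, \cite[Theorem 3.5]{H07}, \cite[Section 10]{M}}]
\label{pos}
Let $g=0$, $e\in\R$, $t>0$, and let $V\in L^2+L^\infty$ be real. Then
$\E^{-tT(0)}$ and $\E^{-t(T+V)}$ are positivity improving in this
representation.
\end{theorem}

We need two symmetries. Parity $\mathcal P$, the second quantization of
$f(k)\mapsto-f(-k)$, satisfies $\mathcal PT_n(P)\mathcal P=T_n(-P)$. For
$g=1$, time reversal $\Theta$ is $\sigma_2$ times complex conjugation in the
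above representation. It satisfies $\Theta^2=-1$, and for real $e$ it
commutes with $T_n$ and $T_n(0)$.

For a sesquilinear form $Z$ and an operator $M\ge0$, we write $Z\prec M$ if
$|\la\xi,Z\psi\ra|\le\|M^{1/2}\xi\|\,\|M^{1/2}\psi\|$ for all $\xi,\psi$. If
a vector of forms $v$ satisfies $q\cdot v\prec C(M+q^2)$ for all
$q\in\R^3$, then optimization in $|q|$ gives
\begin{equation}\label{vel}
 |\la\xi,v\psi\ra|\le C\big(\|M^{1/2}\xi\|\,\|\psi\|+\|\xi\|\,\|M^{1/2}\psi\|\big).
\end{equation}
This applies in particular if $v$ is symmetric and $M+2q\cdot v+q^2\ge0$
for all $q$. In that case we also have
\begin{equation}\label{shift}
 M+2q\cdot v+q^2\le2(M+q^2).
\end{equation}

The first lemma is one step of our iterations. It uses a standard
intertwining operator for two projections \cite{K}.

\begin{lemma}\label{step}
Let $M\ge0$ be self-adjoint, let the projection $\Pi\neq0$ onto its kernel
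have finite rank, and let $M\ge\gamma(1-\Pi)$ with $\gamma>0$. Put
$\tn X=\gamma^{-1}\|(M+\gamma)^{1/2}X(M+\gamma)^{1/2}\|$. Let
\[
 L=M+Z+I,\qquad Z\prec\tfrac14M,\qquad I\prec\nu(M+\gamma),
\]
with $\nu$ less than a small universal constant. Then the Riesz projection
$\Pi'$ of $L$ for the circle $|z|=\gamma/4$ exists and has the same rank as
$\Pi$. The quantities
\[
 s=\tr(L\Pi')/\tr\Pi,\qquad u=\Pi'\Pi+(1-\Pi')(1-\Pi)
\]
depend analytically on $Z$ and $I$, and $|s|\le C\nu\gamma$,
$\tn{u^{\pm1}-1}\le C\nu$. If $L\Pi'=s\Pi'$, then
\begin{equation}\label{stepconc}
 u^{-1}(L-s)u-M-Z\prec C\nu M .
\end{equation}
The constants are universal.
\end{lemma}

\begin{proof}
The norm $\tn\cdot$ is submultiplicative and invariant under adjoints. It
dominates the operator norms for $\|\cdot\|$ and for
$\|(M+\gamma)^{1/2}\cdot\|$, and $\tn\Pi=1$. The form $Z$ vanishes if either
argument lies in $\Ran\Pi$. For $|z|=\gamma/4$, the real part of $M+Z-z$ is
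at least $(M+\gamma)/4$ on $\Ran(1-\Pi)$. Hence
$\tn{(M+Z-z)^{-1}}\le4/\gamma$, and the Neumann series gives
\[
 \tn{(L-z)^{-1}-(M+Z-z)^{-1}}\le C\nu/\gamma .
\]
Integrating over the circle against $1$ and $z$, we get
$\tn{\Pi'-\Pi}\le C\nu$ and $\|L\Pi'\|\le C\nu\gamma$. Since
$u-1=(\Pi'-\Pi)(2\Pi-1)$, the bounds on $s$ and $u$ follow. They show that
the left side of \eqref{stepconc} is $\prec C\nu(M+\gamma)$. As
$u\Pi=\Pi'u$ and $L\Pi'=s\Pi'$, this form vanishes if either argument lies
in $\Ran\Pi$. On $\Ran(1-\Pi)$ we have $M+\gamma\le2M$.
\end{proof}

The condition $L\Pi'=s\Pi'$ holds in all our applications, for the
following reason. The rank of $\Pi$ is $1+g$, so there is nothing to check
for $g=0$. For $g=1$ and real parameters, $L$ is similar, up to an additive
constant, to a self-adjoint operator commuting with $\Theta$. Kramers'
degeneracy gives $L\Pi'=s\Pi'$, and this identity extends to complex
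parameters by analyticity.

The second lemma is a variant of the compactness arguments in
\cite{GLL,M,HSi}.

\begin{lemma}\label{comp}
Let $g=0$. Consider a family of self-adjoint operators $Y\ge0$, each acting
in some $\gF_n$ or $\gH_n$ with $n<\infty$, and spectral projections
$\chi=\mathbf 1_{[0,\beta]}(Y)$ with $0<\beta\le C$ and $N_f^{1/2}\chi$
bounded. Suppose that for $\psi\in\Ran\chi$ and almost all $|k|\ge\rho_n$,
\begin{equation}\label{pull}
 a(k)\psi=Y_k^{-1}\big(a(k)Y\psi-2e_0\,\kappa(k)\cdot\Gamma(k)\psi\big),
 \qquad Y_k\ge2\beta .
\end{equation}
Suppose also that, uniformly in the family and for $\rho_n\le|k|\le\Lambda$,
\begin{itemize}
\item[(a)] $\|Y_k^{-1}\Gamma(k)\chi\|\le C|k|^{-5/6}$;
\item[(b)] $Y_k^{-1}$ and $\Gamma(k)\chi$ are bounded and equicontinuous in
norm when $k$ stays away from zero.
\end{itemize}
Then for each $\epsilon>0$ there is a finite rank projection $E$ in $\gF$
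such that $\|(1-E)\chi\|\le\epsilon$ for the whole family.
\end{lemma}

\begin{proof}
Let $\psi\in\Ran\chi$ be a unit vector and iterate \eqref{pull}. After $j$
steps the remainder has norm at most $2^{-j}\|N_f^{1/2}\chi\|$ in
$L^2(\mathrm dk)$. Thus
$a(k)\psi=\mathbf 1_{|k|\ge\rho_n}\kappa(k)\cdot y(k)$ with
\[
 y(k)=-2e_0\sum_{j\ge0}Y_k^{-j-1}\Gamma(k)Y^j\psi .
\]
The $j$-th term is bounded by $C2^{-j}|k|^{-5/6}$. So the functions $y$ are
equicontinuous away from zero, and
$\|a(k)\psi\|^2\le C|k|^{-8/3}\mathbf 1_{|k|\le\Lambda}$, which is
integrable. In particular $\la\psi,N_f\psi\ra\le C$.

Approximate $y$ by zero near the origin, and elsewhere by step functions on
a fine finite partition that refines the shells. This yields a finite rank
projection $\pi$ in the one-photon space such that
$\la\psi,\mathrm d\Gamma(1-\pi)\psi\ra=\|(1-\pi)a(\cdot)\psi\|^2
\le\epsilon^2/2$ for all our $\psi$. Let $E$ project onto the states with at
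most $l$ photons, all of them in $\Ran\pi$. Then
$1-E\le\mathrm d\Gamma(1-\pi)+N_f/l$, and it suffices to take $l$ large.
\end{proof}

\subsection{The self-energy operator at real charge}

In this subsection $g=0$ and $e=e_0$. Put
$\Sigma_n=\inf\spec(T_n(0)|_{\gF_n})$ and $M_n(P)=T_n(P)-\Sigma_n$. Testing
with the vacuum shows that $0\le\Sigma_n\le C$. Part i) of the next lemma is
a quantitative form of the diamagnetic inequality $M_n(P)\ge0$, for which
see \cite{H07}. For a sharp ultraviolet cutoff, the existence of $\Omega$
in part ii) is due to \cite{HSi}.

\begin{lemma}\label{real}
i) For all $n\le\infty$ and all $P$, we have $M_n(P)\ge c\min(P^2,1)$ on
$\gF$.

\noindent ii) The operator $T(0)$ has a unique normalized ground state
$\Omega>0$. For large finite $n$, zero is a simple eigenvalue of
$M_n(0)|_{\gF_n}$, and there is no other spectrum in $[0,\rho_n/2]$.
\end{lemma}

\begin{proof}
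i) By \eqref{soft} it suffices to work on $\gF_n$. Let $\psi$ be a
normalized complex polynomial in finitely many $\varphi(f)$, where the $f$
are real with bounded support in $\{|k|\ge\rho_n\}$. Such polynomials form
a form core, and $\psi\neq0$ almost everywhere. Approximation by
$(|\psi|^2+\epsilon)^{1/2}$ shows that $|\psi|$ lies in the form domain and
justifies the chain rule. Write $\nabla\psi=a(\cdot)\psi$. By \eqref{iA},
$iv_n(0)$ is a real first order differential operator. Hence
\[
 \frac{\bar\psi}{|\psi|}\nabla\psi=\nabla|\psi|+ib,\qquad
 \frac{\bar\psi}{|\psi|}\,iv_n(P)\psi=iv_n(0)|\psi|+ib',
\]
where $b$ takes values in the real fields and $b'$ in $\R^3$. It follows
that
\[
 \la\psi,M_n(P)\psi\ra=\la|\psi|,M_n(0)|\psi|\ra+\mathcal E\ge\mathcal E,
 \qquad \mathcal E:=\|b'\|^2+\||k|^{1/2}b\|^2 .
\]
For expectations in $\psi$ we have
$P=\la v_n(P)\ra+\la P_f\ra-e_0\la A_n(0)\ra$. Here
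$\la v_n(P)\ra=\la|\psi|,b'\ra$. Since $\la f,k_jf\ra=0$ for real $f$, we
have $\la P_{f,j}\ra=2\la\nabla|\psi|,ik_jb\ra$. Finally, \eqref{iA} gives
$\la A_n(0)_j\ra=-2\la|\psi|\,i\kappa_j,b\ra$. By the Schwarz inequality,
\[
 |P|\le C\big(1+\|H_f^{1/2}\psi\|+\||k|^{-1/2}\kappa\|\big)\mathcal E^{1/2}.
\]
As $H_f\le M_n(P)+C$, we obtain
$P^2\le C(1+\la M_n(P)\ra)\la M_n(P)\ra$. This proves i).

Since $M_n(P+q)=M_n(P)+2q\cdot v_n(P)+q^2\ge0$, both \eqref{vel} and
\eqref{shift} hold for $M_n(P)$ and $v_n(P)$. With i), this gives
\begin{equation}\label{equiv}
 M_n(P)\asymp M_n(0)+P^2\quad(|P|\le1),\qquad
 M_n(P)\asymp Q(P)\quad(|P|\ge1),
\end{equation}
where $\asymp$ denotes two-sided bounds uniform in $n$ and $P$.

ii) We apply Lemma~\ref{comp} on $\gF_n$ with
\[
 Y=M_n(0),\quad\beta=\rho_n/2,\quad Y_k=M_n(-k)+|k|,\quad\Gamma(k)=v_n(0).
\]
On $\gF_n$ we have $N_f\le H_f/\rho_n$, and \eqref{pull} is the usual
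pull-through formula. Condition (b) follows from the resolvent identity. By
\eqref{shift}, $Y\le CY_k$ for $|k|\le\Lambda$. So \eqref{vel} gives
\[
 \|Y_k^{-1}v_n(0)\chi\|\le C\big(|k|^{-1/2}+|k|^{-1}\beta^{1/2}\big)
 \le C|k|^{-1/2},
\]
which implies (a). The unit vectors in the ranges of these projections
$\chi\neq0$ therefore form a precompact set. They are also bounded in the
form norm. As $n\to\infty$ we have $T(0)-T_n(0)\prec o(1)Q(0)$. Hence
$\Sigma_n\to\Sigma_\infty$, and by lower semicontinuity every limit point
is a ground state of $T(0)$. By Theorem~\ref{pos} and the Perron--Frobenius
theorem \cite[Section XIII.12]{RS}, the ground state is unique and positive
up to a phase. So $\chi$ has rank one for all large $n$.
\end{proof}

\subsection{The self-energy operator at complex charge}

We again allow both values of $g$. For $\omega,t\ge0$ we write
\[
 \|X\|_P=\|Q(P)^{1/2}XQ(P)^{1/2}\|,\qquad d=\min(1,\omega+P^2),\qquad
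 \theta(t)=\min(1,\sqrt t).
\]

\begin{proposition}\label{free}
There are an integer $m$, a disc $\cD$ centred at $e_0$, and analytic
functions $\Sigma_n$ on $\cD$, $m\le n\le\infty$, with the following
properties. For real $e$, $\Sigma_n=\inf\spec T_n$. For $e\in\cD$ and $d>0$
the inverse $G_n(\omega,P)=(T_n(P)-\Sigma_n+\omega)^{-1}$ exists on $\gF$,
it converges to $G_\infty(\omega,P)$, and
\begin{equation}\label{G1}
 \|G_n\|_P\le C/d,\qquad \|G_{n+1}-G_n\|_P\le C\rho_n^{1/2}/d .
\end{equation}
At $\omega=\rho_n$ we have $G_{n+1}-G_n=G'+G''$, where $E_iG'E_j=0$ for
$|i-j|>2$, and
\begin{equation}\label{G2}
 \|E_iG'E_j\|_P\le C\rho_n^{1/2}\,\theta\big((j+1)\rho_n\big)\,d^{-3/2},
 \qquad\|G''\|_P\le C\rho_n/d .
\end{equation}
\end{proposition}

\begin{proof}
Let $m$ be large. The constants in this proof do not depend on $m$. Let
$\cM(P)$ be $M_m(P)$ at $e=e_0$, and let $\Pi$ project onto the kernel of
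$\cM(0)$. By Lemma~\ref{real} and \eqref{soft}, $\Pi$ has rank $1+g$, and
\[
 \cM(0)\ge\tfrac12\rho_n(1-\Pi)\quad\text{on }\gF_{n+1},\qquad n\ge m .
\]
Parity acts on $\Ran\Pi$ as a scalar. We use the submultiplicative norm
\[
 [X]=\sup_{P,\ t\ge0,\ \pm}\|(Q(P)+t)^{\pm1/2}X(Q(P)+t)^{\mp1/2}\|\ \ge\|X\| .
\]
It does not increase when an operator $X$ on $\gF_n$ is extended to $\gF$
as $X\otimes1$. The identity $(P-P_f)X=X(P-P_f)+XP_f-P_fX$, applied to $X$
and to $X^*$, shows that
\begin{equation}\label{bracket}
 [X]\le C\|Q(0)^{1/2}XQ(0)^{1/2}\| .
\end{equation}

On $\cD=\{|e-e_0|<\rho_m^{3/2}\}$ we construct by induction analytic
functions $\Sigma_n$, and analytic operators $U_n$ on $\gF_n$ commuting with
parity, such that $[U_n^{\pm1}]\le2$ and, for all $P$,
\begin{equation}\label{ind1}
 L_n(P):=U_n^{-1}(T_n(P)-\Sigma_n)U_n=\cM(P)+Z_n(P),\qquad
 Z_n(P)\prec\tfrac14\cM(P).
\end{equation}
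We extend $U_n$ as $U_n\otimes1$. By \eqref{soft}, such a bound holds on
$\gF$ as soon as it holds on $\gF_n$ for all $P$.

\smallskip\noindent\emph{Step 1: the interaction with one shell.}
Assume \eqref{ind1} and write $\rho=\rho_n$. Let $A'$, $B'$ be the parts of
$A(0)$, $B(0)$ in the $n$-th shell, and let $D'$ be the annihilation part of
$A'$. They commute with $U_n$. By transversality,
\begin{align*}
 I(P)&:=U_n^{-1}(T_{n+1}(P)-T_n(P))U_n\\
 &\phantom{:}=2e(\tilde v\cdot D'+D'^*\cdot\tilde v)+e^2A'^2
 +ge\,(U_n^{-1}\sigma U_n)\cdot B',
\end{align*}
where $\tilde v=U_n^{-1}v_n(P)U_n$. Since
\[
 4q\cdot\tilde v=L_n(P+q)-L_n(P-q)\prec\tfrac52(\cM(P)+q^2),
\]
the bound \eqref{vel} holds for $\tilde v$ and $\cM(P)$, even for complex $e$.

The norm of $\kappa$ on the shell is at most $C\rho$. For $\psi\in\Ran E_j$
we therefore have
\[
 \|D'\psi\|\le C\rho\sqrt j\,\|\psi\|,\qquad
 \|\cM(P)^{1/2}D'\psi\|\le C\rho\sqrt j\,\|\cM(P)^{1/2}\psi\| .
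\]
The second inequality uses $\cM(P)\le2(\cM(P-k)+|k|)$ and
$(\cM(P-k)+|k|)^{1/2}a(k)=a(k)\cM(P)^{1/2}$ for $k$ in the shell. The last
two terms of $I(P)$ have norm at most $C\rho^2(j+1)$ on $\Ran E_j$, and
$\cM(P)+\rho\ge\rho(j+1)/2$ there. Thus, for $\xi\in\Ran E_i$ and
$\psi\in\Ran E_j$,
\begin{equation}\label{shell}
\begin{split}
 |\la\xi,I(P)\psi\ra|\le C\rho\sqrt{j+1}\,
 \big(&\|(\cM(P)+\rho)^{1/2}\xi\|\,\|\psi\|\\
 &+\|\xi\|\,\|(\cM(P)+\rho)^{1/2}\psi\|\big).
\end{split}
\end{equation}
The left side vanishes for $|i-j|>2$, and $\cM(P)$ commutes with the $E_j$.
Summing over $i$ and $j$, we get
\begin{equation}\label{Ibound}
 I(P)\prec\nu(\cM(P)+\gamma),\qquad \nu=C\rho^{1/2},\quad\gamma=\rho/2 .
\end{equation}

\smallskip\noindent\emph{Step 2: the next transformation.}
Apply Lemma~\ref{step} to $L_n(0)+I(0)$ on $\gF_{n+1}$. The resulting $u$
commutes with parity. Set $U_{n+1}=U_nu$ and $\Sigma_{n+1}=\Sigma_n+s$. Then
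$Z_{n+1}=Z_n+J$ with
\[
 J(P)=u^{-1}(L_n(P)+I(P)-s)u-L_n(P).
\]
Since $Q(0)\le C\gamma^{-1}(\cM(0)+\gamma)$, \eqref{bracket} gives
$[u^{\pm1}-1]\le C\nu$. Together with $\tn{u^{\pm1}-1}\le C\nu$ and
\eqref{equiv}, this shows that $u^{\pm1}-1$ and their adjoints are bounded
by $C\nu$ for the norm $\|(\cM(P)+\gamma)^{1/2}\cdot\|$, uniformly in $P$.
Hence $J(P)\prec C\nu(\cM(P)+\gamma)$. We claim that in fact
\begin{equation}\label{J}
 J(P)\prec C\nu\,\cM(P).
\end{equation}
For $P^2\ge\gamma$ this follows from Lemma~\ref{real}\,i), and for $P=0$ it
is \eqref{stepconc}. For the remaining $P$, note that $J$ is affine in $P$,
because the terms $P^2$ cancel. By parity, $\Pi J(P)\Pi$ is even in $P$, so
it equals $\Pi J(0)\Pi=0$. Write $P=tq$ with $q^2=\gamma$ and $0<t<1$. Then
$J(P)=(1-t)J(0)+tJ(q)$. Split both arguments of $J(q)$ with $\Pi$ and
$1-\Pi$, and use $J(q)\prec C\nu(\cM(0)+\gamma)$, $\Pi J(q)\Pi=0$ and
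$t\gamma^{1/2}=|P|$. This gives $tJ(q)\prec C\nu(\cM(0)+P^2)$, and \eqref{J}
follows from \eqref{equiv}.

\smallskip\noindent\emph{Step 3: start and convergence.}
To obtain \eqref{ind1} for $n=m$, perform Step 2 on $\gF_m$ with $\cM$ in
place of $L_n$ and with $I(P)=T_m(P)-T_m(P)|_{e=e_0}$. By the choice of
$\cD$, this form satisfies \eqref{Ibound} with $\rho=\rho_m$. The sum of all
the numbers $\nu$ is at most $C\rho_m^{1/2}$. For large $m$, the bounds
$[U_n^{\pm1}]\le2$ and $Z_n\prec\frac14\cM$ therefore persist for all $n$.
Moreover $\Sigma_n$, $U_n^{\pm1}$ and $Z_n$ converge uniformly on $\cD$, and
\eqref{ind1} holds for $n=\infty$.

\smallskip\noindent\emph{Step 4: resolvents.}
We have $Q(P)\le Cd^{-1}(\cM(P)+\omega)$. So \eqref{G1} follows from
\eqref{ind1}, \eqref{J} and $[u^{\pm1}-1]\le C\nu$. For real $e$, the number
$\Sigma_n$ is an eigenvalue of $T_n(0)$, and $T_n(P)-\Sigma_n+\omega$ is
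invertible for all $P$ and all $\omega>0$. Hence $\Sigma_n=\inf\spec T_n$.

Finally, let $\omega=\rho$ and expand
$G_{n+1}=U_n(L_n+\rho+I-s)^{-1}U_n^{-1}$ in powers of $I-s$. As
$|s|\le C\rho^{3/2}$, the form $I-s$ also satisfies \eqref{shell} and
\eqref{Ibound}. Let $G'$ be the term of first order and $G''$ the sum of the
higher ones. Then \eqref{Ibound} gives $\|G'\|_P\le C\rho^{1/2}/d$ and
$\|G''\|_P\le C\rho/d$, while \eqref{shell} gives
$\|E_iG'E_j\|_P\le C\rho\sqrt{j+1}\,d^{-3/2}$. These bounds imply \eqref{G2}.
\end{proof}

\subsection{The Birman--Schwinger operator}

From now on $n\ge m$ and $M_n=T_n-\Sigma_n$, and $G_n(\omega)$ is the
operator with fibres $G_n(\omega,P)$. Let $\jx=(1+x^2)^{1/2}$. Apply the
fractional Hardy inequality to $\E^{iP_fx}\Psi$, $\E^{iP_fx}p\Psi$ and
$\E^{iP_fx}H_f^{1/2}\Psi$. This gives
\begin{equation}\label{hardy}
 \|Q^{1/2}\jx^{-r}\Psi\|^2\le C\int\min(1,|P|)^{2r}\,
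 \|Q(P)^{1/2}\hat\Psi(P)\|^2\dd P,\qquad 0<r\le1 .
\end{equation}
For real $e\in\cD$, \eqref{G1} implies $M_n(P)\ge c\min(1,P^2)Q(P)$, so
\begin{equation}\label{coer}
 \|Q^{1/2}\jx^{-1}\Psi\|\le C\|M_n^{1/2}\Psi\| .
\end{equation}
In particular $|W|\le CM_n$, and $\lambda_*:=\lambda_1(e_0^2)$ is positive.
It is finite because $W_-\ne0$. We write
\[
 W=V-w^2,\qquad w=w_0\jx^{-2}.
\]
As the constant $w_0$ tends to infinity, $\jx^2V_-\to0$ in $L^2+L^\infty$. By
\eqref{coer} we can fix $w_0$ so that
\begin{equation}\label{sub}
 M_n+\lambda V\ge\tfrac12M_n\qquad
 (e\in\cD\cap\R,\quad 0\le\lambda\le2\lambda_*).
\end{equation}

Let $\epsilon=\min(\delta,1)/4$, and let $\gB$ be the Hilbert space with norm
$\|b\|_\gB=\|Q^{-1/2}\jx^{3/2+\epsilon}b\|$. The map $w:\gH\to\gB$ is bounded
and has dense range. Pairing $\jx^{3/2+\epsilon}b$ with
$\jx^{-3/2-\epsilon}\E^{i(P-P_f)x}\psi$, we see that
\begin{equation}\label{B0}
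 \sup_P\|Q(P)^{-1/2}\hat b(P)\|+\|Q^{-1/2}b\|\le C\|b\|_\gB ,
\end{equation}
and that $\la\psi,\hat b(P)\ra$ is continuous in $P$ for $\psi$ in the form
domain. Let $X$ be an operator with fibres $X(P)$, and let
$X_\infty=\sup_{|P|>1}\|X(P)\|_P$. Then, for $R\ge0$,
\begin{align}
 \|X\|_{\gB\to\gB^*}&\le C\int_{|P|\le1}\|X(P)\|_P\dd P+CX_\infty,
 \label{B1}\\
 \|\mathbf 1_{|x|\ge R}VX\|_{\gB\to\gB}^2&\le\frac{C}{(1+R)^{4\epsilon}}
 \Big(\int_{|P|\le1}|P|^{1+2\epsilon}\|X(P)\|_P^2\dd P+X_\infty^2\Big).
 \label{B2}
\end{align}
The first bound follows from \eqref{B0}. For the second we also use
\eqref{hardy} with $r=\frac12+\epsilon$, and the bound
$\mathbf 1_{|x|\ge R}\jx^{2+2\epsilon}V\prec C(1+R)^{-2\epsilon}Q$. Both
integrals converge when $\|X(P)\|_P\le C|P|^{-2}$.

\begin{lemma}\label{BS}
There is a polydisc centred at $(e_0,\lambda_*)$ on which the operators
\[
 F_n(\omega)=(1+\lambda VG_n(\omega))^{-1}w:\gH\to\gB,\qquad
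 K_n(\omega)=wG_n(\omega)F_n(\omega):\gH\to\gH
\]
are analytic in $(e,\lambda)$ and bounded, uniformly in $\omega\ge0$ and
$m\le n\le\infty$. Moreover $F_n(\omega)\to F_n(0)$ as $\omega\to0$, and
$K_n\to K_\infty$, both in norm. With $\Delta_n=K_{n+1}-K_n$,
\begin{gather}
 \|K_n(\omega+t)-K_n(\omega)\|\le C\theta(t),\label{K1}\\
 \|\Delta_n(\omega)\|\le C\rho_n^{1/2},\qquad
 \|\Delta_n(\omega)-\Delta_n(0)\|\le C\rho_n^{1/2}\theta(\omega),\label{K2}\\
 \Delta_n(0)\prec C\rho_n^{1/4}\,\theta\big(\rho_n(N'+1)\big).\label{K3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{G1} and \eqref{B2}, $VG_n(\omega)$ is uniformly bounded on $\gB$
and analytic in $e$. Let $e=e_0$, $0\le\lambda\le\lambda_*$ and $b\in\gB$.
Put $\Psi=G_n(\omega)b$ and $b'=b+\lambda V\Psi$. Pairing the last identity
with $\Psi$ and using \eqref{sub} and \eqref{coer}, we obtain
$\|Q^{1/2}\jx^{-1}\Psi\|\le C\|b'\|_\gB$. This controls
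$\mathbf 1_{|x|<R}V\Psi$ in $\gB$, so \eqref{B2} gives
\[
 \|b\|_\gB\le C_R\|b'\|_\gB+C(1+R)^{-2\epsilon}\|b\|_\gB .
\]
Taking $R$ large, we get $\|b\|_\gB\le C\|b'\|_\gB$. By the method of
continuity, starting from $\lambda=0$, the operator
$1+\lambda_*VG_n(\omega)$ has a uniformly bounded inverse. Cauchy's
estimates and the Neumann series extend this to a polydisc independent of
$n$ and $\omega$.

From \eqref{G1} and \eqref{B2} we get $\|F_{n+1}-F_n\|\le C\rho_n^{1/2}$ and
$F_n\to F_\infty$. With \eqref{B1} this proves the first bound in \eqref{K2}
and $K_n\to K_\infty$. The convergence $F_n(\omega)\to F_n(0)$ follows from
$G_n(0)-G_n(\omega)=\omega G_n(0)G_n(\omega)$ and dominated convergence in
\eqref{B2}.

Let $F^\#(e,\lambda)=F(\bar e,\bar\lambda)^*$. We have
$w=(1+\lambda VG)F$ and, by taking adjoints, $w=F^\#(1+\lambda GV)$. For two
values of $(n,\omega)$, labelled $1$ and $2$, these identities give
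\[
 K_{(2)}-K_{(1)}=F_{(1)}^\#\,(G_{(2)}-G_{(1)})\,F_{(2)} .
\]
In particular,
\[
 K_n(\omega)-K_n(\omega+t)
 =t\,F_n^\#(\omega)G_n(\omega)G_n(\omega+t)F_n(\omega+t).
\]
Since $\int_{|P|\le1}t\,|P|^{-2}(t+P^2)^{-1}\dd P\le C\sqrt t$, \eqref{B1}
yields \eqref{K1} for $t\le1$. When $n$ is replaced by $n+1$, each of the
four factors changes by at most $C\rho_n^{1/2}$ times its bound. This gives
the second estimate in \eqref{K2} for $\omega\le1$. For $t>1$ and
$\omega>1$, the two estimates follow from the uniform bounds.

Finally, $\Delta_n(0)=\Delta_n(\rho_n)+\mathcal O(\rho_n)
=F_n^\#G'F_n+\mathcal O(\rho_n)$ in norm, with $F_n=F_n(\rho_n)$. The
operators $F_n$ and $F_n^\#$ commute with the $E_j$. By \eqref{G2} and
\eqref{B1},
\[
 \|E_iF_n^\#G'F_nE_j\|\le
 C\rho_n^{1/2}\log(1/\rho_n)\,\theta\big((j+1)\rho_n\big).
\]
Summation over $|i-j|\le2$ gives \eqref{K3}.
\end{proof}

For real parameters and $\omega>0$, put
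$\tilde G(\omega)=(M_n+\lambda V+\omega)^{-1}$. Then
$\tilde G(\omega)w=G_n(\omega)F_n(\omega)$, and
$K_n(\omega)=w\tilde G(\omega)w$ is nonnegative and decreasing in $\omega$.
By \eqref{soft},
\begin{equation}\label{softK}
 K_l(\omega)=\int^\oplus K_l(\omega+t)|_{\gH_n},\qquad m\le l\le n,
\end{equation}
where $t$ is the energy in $\gF_n^<$. This identity extends to $\omega=0$ by
continuity and to complex parameters by analyticity.

\subsection{Spectral gaps at the threshold}

In this subsection $g=0$ and $(e,\lambda)=(e_0,\lambda_*)$. Let
$z_n(\omega)=\|K_n(\omega)\|$. By \eqref{softK}, this norm is the same on
$\gH$ and on $\gH_n$.

\begin{proposition}\label{gap}
For all large finite $n$,
\[
 z_n(0)-z_n(\omega)\ge c\,\theta(\omega)\qquad(\omega\ge0).
\]
Moreover, $z_n(0)$ is a simple eigenvalue of $K_n(0)|_{\gH_n}$, at distance
at least $c\rho_n^{1/2}$ from the rest of its spectrum.
\end{proposition}

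\begin{proof}
Let $0<\omega\le1$. For bounded arguments, the functions $z_n$ are bounded
above and away from zero, uniformly in $n$. By the Birman--Schwinger
principle,
\[
 X:=M_n+\lambda_*V+\omega-w^2/z_n(\omega)\ge0 .
\]
Also $X\le C(M_n+\omega)$. Since $\E^{-iqx}X\E^{iqx}=X+2q\cdot v_n+q^2$,
both \eqref{vel} and \eqref{shift} hold for $X$ and $v_n$. From $w\le w_0$ we
get $1/z_n(\omega+\tau)\ge1/z_n(\omega)+\tau/w_0^2$. Hence
$z_n(\omega)-z_n(\omega+\tau)\ge c\tau$ for $0\le\tau\le\Lambda$.

\smallskip\noindent\emph{Step 1: compactness.}
We apply Lemma~\ref{comp} on $\gH_n$ to the following family, indexed by $n$
and $\omega$:
\begin{gather*}
 Y=z_n(\omega)-K_n(\omega),\qquad Y_k=z_n(\omega)-K_n(\omega+|k|),\\
 \beta=\tfrac12\big(z_n(\omega)-z_n(\omega+\rho_n)\big),\qquad
 \Gamma(k)=w\tilde G(\omega+|k|)\E^{-ikx}v_n\tilde G(\omega)w .
\end{gather*}
A unit vector $\psi\in\Ran\chi$ equals $K_n(\omega)\psi'$ with
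$\|\psi'\|\le C$. So \eqref{coer} gives
\begin{equation}\label{rel}
 \|Q^{1/2}\jx\psi\|\le C .
\end{equation}
In particular $N_f^{1/2}\chi$ is bounded. Equation \eqref{pull} follows from
the pull-through formula
\[
 a(k)\tilde G(\omega)=\tilde G(\omega+|k|)
 \big(a(k)-2e_0\E^{-ikx}\kappa(k)\cdot v_n\tilde G(\omega)\big).
\]

To verify (a), let $\tau=|k|\in[\rho_n,\Lambda]$, so that
$Y_k\ge\max(2\beta,c\tau)$. For $\xi\in\gH_n$ put
\[
 \Psi=\tilde G(\omega)w\psi,\qquad \Phi_0=\tilde G(\omega+\tau)w\xi,\qquad
 \Phi=\E^{ikx}\Phi_0,\qquad y=\|Y_k^{1/2}\xi\| .
\]
Then $\la\xi,\Gamma(k)\psi\ra=\la\Phi,v_n\Psi\ra$ and
$\|\xi\|\le Cy\tau^{-1/2}$. With $K'=K_n(\omega+\tau)$,
\[
 \la\Phi_0,(X+\tau)\Phi_0\ra=\la\xi,(K'-K'^2/z_n(\omega))\xi\ra\le y^2 .
\]
By \eqref{shift}, $\|(X+\tau)^{1/2}\Phi\|\le Cy$. In the same way,
$\|X^{1/2}\Psi\|^2\le\beta$.

Since $\Psi=G_n(\omega)F_n(\omega)\psi$, the bounds \eqref{G1} and
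\eqref{B0} give, for $|P|\le1$,
\[
 \|Q(P)^{1/2}\hat\Psi(P)\|\le C|P|^{-2},\qquad
 \|(M_n(P)+\omega)^{1/2}\hat\Psi(P)\|\le C|P|^{-1}.
\]
Similarly, from $\hat\Phi(P)=\hat\Phi_0(P-k)$ and \eqref{shift},
\[
 \|\hat\Phi(P)\|\le C\tau^{-1}\|\xi\|,\qquad
 \|M_n(P)^{1/2}\hat\Phi(P)\|\le C\tau^{-1/2}\|\xi\| .
\]
For $0<r\le1$, split $\Psi=\Psi_<+\Psi_>$ into the parts with $|P|\le r$ and
$|P|>r$. Applying \eqref{vel} in each fibre, we get
\begin{equation}\label{low}
 |\la\Phi,v_n\Psi_<\ra|\le C\|\xi\|\,(r\tau^{-1/2}+r^2\tau^{-1}).
\end{equation}
Next, $\|Q^{1/2}\Psi_>\|\le Cr^{-1/2}$ and
$\|X^{1/2}\Psi_>\|\le\beta^{1/2}+\|X^{1/2}\Psi_<\|\le\beta^{1/2}+Cr^{1/2}$.
So \eqref{vel} for $X$ gives
\[
 |\la\Phi,v_n\Psi_>\ra|\le
 Cy\big(r^{-1/2}+\tau^{-1/2}(\beta^{1/2}+r^{1/2})\big).
\]
With $r=(\tau/\Lambda)^{2/3}$ we arrive at
\[
 \|Y_k^{-1/2}\Gamma(k)\chi\|\le C\big(\tau^{-1/3}+(\beta/\tau)^{1/2}\big).
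\]
Since $Y_k\ge\max(2\beta,c\tau)$, this proves (a).

For $Y_k^{-1}$, condition (b) follows from \eqref{K1}. Consider
$\Gamma(k)\chi$ with $k$ away from zero. By \eqref{low}, the contribution of
$\Psi_<$ is uniformly $\mathcal O(r)$. For fixed $r$ the vector $v_n\Psi_>$
is uniformly bounded, and
\[
 w\tilde G(\omega+|k|)\E^{-ikx}
 =w\E^{-ikx}\big(M_n+\lambda_*V-2k\cdot v_n+k^2+\omega+|k|\big)^{-1}
\]
is uniformly bounded and Lipschitz in $k$. This proves (b). By
Lemma~\ref{comp}, \eqref{rel} and Rellich's theorem, the unit vectors in the
ranges of all these projections $\chi\ne0$ form a precompact subset of $\gH$.

\smallskip\noindent\emph{Step 2: the limit.}
As $n\to\infty$ and $\omega\to0$, we have $\beta\to0$ and
$K_n(\omega)\to K_\infty(0)$ in norm. Every limit point of the above vectors
is thus an eigenvector of $K_\infty(0)$ with eigenvalue $\|K_\infty(0)\|$. By
Theorem~\ref{pos} and monotone convergence in
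\[
 K_\infty(\omega)=\int_0^\infty\E^{-t\omega}\,
 w\E^{-t(M_\infty+\lambda_*V)}w\dd t,
\]
the operator $K_\infty(0)$ is positivity improving. Its top eigenvalue is
therefore simple, with a normalized eigenvector $f$ that is positive almost
everywhere. Consequently $\chi$ has rank one for large $n$ and small
$\omega$, and it converges to the projection onto $f$.

\smallskip\noindent\emph{Step 3: the threshold state is a resonance.}
In this step $n=\infty$, and we drop the index. We show that for small
$\omega$
\begin{equation}\label{res}
 \la f,(K(0)-K(\omega))f\ra\ge c\sqrt\omega .
\end{equation}
Define bounded linear functionals on $\gH$ by
$\ell_\omega(\xi)=\la\Omega,\widehat{F(\omega)\xi}(0)\ra$. Let $\omega>0$ and
$\xi\ge0$. The function
$x\mapsto\la\Omega,\E^{iP_fx}(\tilde G(\omega)w\xi)(x)\ra$ is nonnegative.
Its Fourier transform $\la G(\omega,P)\Omega,\widehat{F(\omega)\xi}(P)\ra$ is
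continuous and equals $\ell_\omega(\xi)/\omega$ at $P=0$. Testing with
Gaussians shows that $\ell_\omega(\xi)\ge0$. Letting $\omega\to0$, we get
$\ell_0(\xi)\ge0$. On the other hand $\ell_0\ne0$, because $F(0)$ has dense
range in $\gB$. As $f$ is positive almost everywhere, $\ell_0(f)>0$.

Now let $b=F(\omega)f$ and $\Psi=G(\omega)b=\tilde G(\omega)wf$. For small
$\omega$ and $P^2\le\omega$ we have $|\la\Omega,\hat b(P)\ra|\ge c$. By
\eqref{shift}, $\la\Omega,(M(P)+\omega)\Omega\ra\le3\omega$. Hence
$t:=\|(M(P)+\omega)^{1/2}\hat\Psi(P)\|\ge c\omega^{-1/2}$. By \eqref{B0},
\[
 t^2=\la\hat b(P),\hat\Psi(P)\ra\le C\|Q(P)^{1/2}\hat\Psi(P)\|
 \le C\big(t+\|\hat\Psi(P)\|\big).
\]
Thus $\|\hat\Psi(P)\|\ge c/\omega$ for $P^2\le\omega$, and
$\|\Psi\|^2\ge c\omega^{-1/2}$. Since
$K(0)-K(\omega)\ge\omega\,w\tilde G(\omega)^2w$, we obtain \eqref{res}.

\smallskip\noindent\emph{Step 4: conclusion.}
By \eqref{K1} and \eqref{K2}, the operators
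$\omega^{-1/2}(K_n(0)-K_n(\omega))$ are bounded and converge as
$n\to\infty$, uniformly in $\omega$. For large $n$ and small $\omega$, let
$\psi$ be a unit vector spanning $\Ran\chi$. It is a top eigenvector of
$K_n(\omega)$, and up to a phase it is close to $f$. By \eqref{res},
\[
 z_n(0)-z_n(\omega)\ge\la\psi,(K_n(0)-K_n(\omega))\psi\ra\ge c\sqrt\omega .
\]
Monotonicity gives the first assertion for all $\omega$. The second min-max
value of $K_n(\omega)|_{\gH_n}$, counted from the top, is at most
$z_n(\omega)-\beta$. As $\omega\to0$ with $n$ fixed, $\beta$ tends to
$\frac12(z_n(0)-z_n(\rho_n))\ge c\rho_n^{1/2}$. This gives the second
assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}

We now repeat the iteration of Proposition~\ref{free} for the
Birman--Schwinger operator. Let $l\ge m$ be large. The constants below do
not depend on $l$. Put
\[
 \cN(\omega)=z_l(0)-K_l(\omega)\quad\text{at }(e,\lambda)=(e_0,\lambda_*),
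\]
and let $\Pi$ project onto the kernel of $\cN(0)$. By Proposition~\ref{gap}
and \eqref{softK}, $\Pi$ has rank $1+g$, and
\begin{equation}\label{Nlow}
 \cN(\omega)\ge\cN(0),\qquad \cN(\omega)\ge c\,\theta(\omega+H_f^<),
\end{equation}
where $H_f^<$ is the energy of the photons with $|k|<\rho_l$. For $n\ge l$ we
also have $\cN(0)\ge\gamma(1-\Pi)$ on $\gH_{n+1}$, with
$\gamma=c\rho_n^{1/2}$.

On the polydisc of radius $\rho_l$ around $(e_0,\lambda_*)$ we construct
analytic functions $\mu_n$, and analytic operators $S_n$ on $\gH_n$, such
that $\|S_n^{\pm1}\|\le2$ and, for all $\omega\ge0$,
\begin{equation}\label{ind2}
 L_n(\omega):=S_n^{-1}(\mu_n-K_n(\omega))S_n=\cN(\omega)+Z_n(\omega),\qquad
 Z_n(\omega)\prec\tfrac14\cN(\omega).
\end{equation}
By \eqref{softK}, this passes from $\gH_n$ to $\gH$ when $S_n$ is extended as
$S_n\otimes1$.

Assume \eqref{ind2}, and put $I(\omega)=-S_n^{-1}\Delta_n(\omega)S_n$. The
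operator $S_n$ commutes with $N'$, and $\rho_nN'\le2H_f^<$. Hence
\eqref{K2}, \eqref{K3} and \eqref{Nlow} give
\begin{equation}\label{I2}
 I(0)\prec\nu(\cN(0)+\gamma),\qquad\|I(\omega)-I(0)\|\le\nu\,\theta(\omega),
 \qquad\nu=C\rho_n^{1/4}.
\end{equation}
Apply Lemma~\ref{step} to $L_n(0)+I(0)$ on $\gH_{n+1}$, and set
$S_{n+1}=S_nu$ and $\mu_{n+1}=\mu_n-s$. Then $Z_{n+1}-Z_n$ equals
\[
 J(\omega)=u^{-1}(L_n(\omega)+I(\omega)-s)u-L_n(\omega).
\]
By \eqref{stepconc}, $J(0)\prec C\nu\cN(0)$. By \eqref{K1}, \eqref{I2} and
$\|u^{\pm1}-1\|\le C\nu$, we have
$\|J(\omega)-J(0)\|\le C\nu\theta(\omega)$. So \eqref{Nlow} gives
$J(\omega)\prec C\nu\cN(\omega)$.

To start the induction, perform the same step on $\gH_l$ with $\cN$ in place
of $L_n$ and with $I(\omega)=K_l(\omega)|_{(e_0,\lambda_*)}-K_l(\omega)$. By
Lemma~\ref{BS} and Cauchy's estimates, $\|I(0)\|\le C\rho_l$ and
$\|I(\omega)-I(0)\|\le C\rho_l\theta(\omega)$. So \eqref{I2} holds with
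$n=l$. The sum of all the numbers $\nu$ is at most $C\rho_l^{1/4}$. For large
$l$ the induction therefore closes, and $\mu_n$ converges uniformly to an
analytic function $\mu$.

\medskip\noindent\emph{Analyticity of the threshold.}
Let $(e,\lambda)$ be real. By \eqref{ind2}, $\mu_n$ is an eigenvalue of
$K_n(0)\ge0$, and $\mu_n+t-K_n(0)$ is invertible for all $t>0$. Hence
$\mu_n=\|K_n(0)\|$ and $\mu=\|K_\infty(0)\|$. By the Birman--Schwinger
principle,
\begin{equation}\label{var}
 \frac1{\lambda\mu(e,\lambda)}=\inf_\Psi
 \frac{\la\Psi,(\lambda^{-1}(T-\Sigma)+V)\Psi\ra}{\|w\Psi\|^2}.
\end{equation}
Thus $H\ge\Sigma$ if and only if $\lambda\mu\le1$. The set of $\lambda\ge0$
with $H\ge\Sigma$ is the interval $[0,\lambda_1]$, so continuity gives
$\lambda_*\mu(e_0,\lambda_*)=1$. By \eqref{coer}, $T-\Sigma\ge cw^2$. The
right side of \eqref{var} therefore increases in $\lambda^{-1}$ with slope at
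least $c$, and $\partial_\lambda(\lambda\mu)>0$. By the implicit function
theorem, the equation $\lambda\mu(e,\lambda)=1$ has an analytic solution
$\lambda(e)$ near $e_0$. For real $e$ this solution is $\lambda_1(e^2)$.

If $e_0\neq0$, then $\alpha=e^2$ is a local analytic coordinate. If $e_0=0$,
then $\lambda(e)$ is even, because conjugation by $(-1)^{N_f}$ changes the
sign of $e$. So it is again analytic in $\alpha$. This proves i) and the
convergence of the series in ii).

\medskip\noindent\emph{The coefficients.}
Let $e_0=0$, so that $\lambda_*=\lambda_0$. For fixed $n$, the eigenvalue
$\mu_n$ of $K_n(0)|_{\gH_n}$ is isolated. By \eqref{K1} and Kramers'
degeneracy, it continues for small $\omega>0$ to an analytic eigenvalue
$\mu_{n,\omega}$ of $K_n(\omega)|_{\gH_n}$, and $\mu_{n,\omega}\to\mu_n$
uniformly near $(0,\lambda_0)$. Let $\lambda_{n,\omega}(e)$ solve
$\lambda\mu_{n,\omega}=1$. Its Taylor coefficients converge to those of
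$\lambda(e)$ when first $\omega\to0$ and then $n\to\infty$. For real $e$,
$\lambda_{n,\omega}$ is the coupling at which the lowest eigenvalue of
$(T_n+\lambda W)|_{\gH_n}$ equals $\Sigma_n-\omega$. This eigenvalue is
isolated, and so is the eigenvalue $\Sigma_n$ of $T_n(0)|_{\gF_n}$. Hence
Rayleigh--Schr\"odinger theory gives all coefficients of $\lambda_{n,\omega}$.

Put $\lambda_\omega=\lambda_{n,\omega}(0)$. Let $\phi_\omega>0$ solve
$(-\Delta+\lambda_\omega W+\omega)\phi_\omega=0$ with
$\|\nabla\phi_\omega\|=1$. Write
$R=((p-k)^2+\lambda_\omega W+\omega+|k|)^{-1}$ and $t_k=k^2+|k|$. At second
order, the contributions of $A^2$ to the two eigenvalues cancel. The terms
linear in $\sigma$ disappear on averaging over the spin. We find
\begin{gather*}
 (\lambda_{n,\omega}(e)-\lambda_\omega)\la\phi_\omega,W\phi_\omega\ra
 =e^2c_{n,\omega}+\mathcal O(e^4),\\
 c_{n,\omega}=\int_{|k|\ge\rho_n}\Big(
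 4\la\kappa\cdot\nabla\phi_\omega,R\,\kappa\cdot\nabla\phi_\omega\ra
 +g|\kappa|^2k^2\big(\la\phi_\omega,R\phi_\omega\ra
 -t_k^{-1}\|\phi_\omega\|^2\big)\Big)\dd k .
\end{gather*}
Use $t_kR\phi_\omega=\phi_\omega+2R\,k\cdot p\,\phi_\omega$ twice, together
with $\la\phi_\omega,p\phi_\omega\ra=0$. This gives
\[
 \la\phi_\omega,R\phi_\omega\ra-t_k^{-1}\|\phi_\omega\|^2
 =4t_k^{-2}\la k\cdot\nabla\phi_\omega,R\,k\cdot\nabla\phi_\omega\ra .
\]
As $\omega\to0$ we have $\lambda_\omega\to\lambda_0$, and
$1/\lambda_\omega\le-\la\phi_\omega,W\phi_\omega\ra\le1/\lambda_0$. So
$\phi_\omega$ is a maximizing family for the problem that defines $\phi$. By
compactness and uniqueness, $\nabla\phi_\omega\to\nabla\phi$ in $L^2$. Also
$R\to R_k$ in norm, and $\|R\|\le|k|^{-1}$. Dominated convergence now gives
\eqref{c1}. The theorem is proved.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $h=-\Delta+\lambda_0W$. Since $\Delta\phi=\lambda_0W\phi\in L^2$, we have,
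as in \cite{BLV},
\[
 \sum_j\la\partial_j\phi,h\,\partial_j\phi\ra
 \le(1+\lambda_0d_{W_+})\|\Delta\phi\|^2\le C_W .
\]
For the real function $u=\kappa(k)\cdot\nabla\phi$ and any $t\in\R$,
\[
 \la u,R_ku\ra\ge2t\|u\|^2-t^2\la u,(h+k^2+|k|)u\ra .
\]
Take $t=(k^2+|k|+C_W)^{-1}$. Summing over polarizations and averaging over
the direction of $k$ replaces $\kappa_i\kappa_j$ by
$\delta_{ij}\zeta^2/(6\pi^2|k|)$. The first term of \eqref{c1} is therefore
at least $4\eta^2$, and the second is nonnegative.
\end{proof}

\end{document}
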